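\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tp}{^{\top}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Dimension Dependence in Berry--Esseen Bounds\\
for Multivariate Nonlinear Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

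\begin{abstract}
We prove two Berry--Esseen bounds over convex sets for a statistic $T=W+D$ in
$\R^d$, where $W$ is a sum of independent vectors. The first is the optimal form
of an inequality of Shao and Zhang: its three coefficients have orders $1$,
$d^{1/4}$ and $1$, and none can be lowered. The second controls $D$ by its mean
norm and its Efron--Stein sum, both with an absolute constant. For $U$-statistics
and smooth functions of sample means it gives the optimal rate $d/\sqrt n$.
\end{abstract}

\section{Introduction}

Consider a statistic $T\in\R^d$ of independent observations $X_1,\dots,X_n$,
split into a linear part and a remainder,
\begin{equation}\label{eq:T}
T=W+D,\qquad W=\sum_{i=1}^n\xi_i,\qquad \xi_i=h_i(X_i),\qquad D=D(X_1,\dots,X_n),
\end{equation}
and normalized so that
\begin{equation}\label{eq:norm}
\E\xi_i=0,\qquad \sum_{i=1}^n\E\,\xi_i\xi_i\tp=I_d .
\end{equation}
Put
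\[
\gamma=\sum_{i=1}^n\E\|\xi_i\|^3,\qquad
\beta=\Bigl(\sum_{i=1}^n\E\|\xi_i\|^4\Bigr)^{1/2},\qquad \ell=\min(\gamma,\beta).
\]
We study how $d_c(T,Z)=\sup_{A\in\mathcal A}|\P(T\in A)-\P(Z\in A)|$ depends on
$d$. Here $Z\sim N(0,I_d)$ and $\mathcal A$ is the class of convex Borel sets.

For the linear part, Bentkus \cite{Ben03,Ben05} obtained the order
$d^{1/4}\gamma$; see also \cite{Rai19}, and \cite{FK24} for fourth moments. The
factor $d^{1/4}$ was removed recently. Ling \cite[Theorem 1.1]{Ling} proved the
bound $980\gamma$, and Zhilova \cite[Theorems 1.1 and 1.2]{Zhi} proved the bounds
$17\beta$ and $50\gamma$. Thus, under \eqref{eq:norm},
\begin{equation}\label{eq:lin}
d_c(W,Z)\le C\ell .
\end{equation}

For nonlinear statistics with $d=1$, Chen and Shao \cite{CS07} introduced a
randomized concentration inequality, later refined by Shao and Zhou
\cite{SZh16}. Building on \cite{CF15}, Shao and Zhang \cite{SZ22} treated every
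dimension. They showed that for $\Delta\ge\|D\|$,
\begin{equation}\label{eq:SZ}
d_c(T,Z)\le 259\,d^{1/2}\gamma+2\,\E\{\|W\|\Delta\}
+2\sum_{i=1}^n\E\{\|\xi_i\|\,|\Delta-\Delta^{(i)}|\},
\end{equation}
where $\Delta^{(i)}$ is a version of $\Delta$ that does not involve $X_i$. They
left open whether $d^{1/2}$ can be lowered to $d^{1/4}$ and whether $\|W\|$ can
be removed. The strongest later results that we know are due to Cai, Yang and
Zhang \cite[Corollary 2.3 and Theorem 2.4]{CYZ}:
\begin{align}
d_c(T,Z)&\le C\Bigl\{d^{1/4}\gamma+\|D\|_{3/2}
+(1+\log d)\sum_i\|\xi_i\|_3\|D-D^{(i)}\|_2\Bigr\},\label{eq:CYZ1}\\
d_c(T,Z)&\le C\Bigl\{d^{1/4}\beta+\E\|D\|
+(1+\log d)\sum_i\|\xi_i\|_4\|D-D^{(i)}\|_2\nonumber\\
&\hspace{4.5cm}+d^{1/8}\Bigl(\sum_i\|\xi_i\|_4^2\|D-D^{(i)}\|_2\Bigr)^{1/2}\Bigr\}.
\label{eq:CYZ2}
\end{align}
None of \eqref{eq:SZ}--\eqref{eq:CYZ2} reduces to \eqref{eq:lin} when $D=0$.

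This paper has two aims. The first is to find the correct order of every
coefficient in \eqref{eq:SZ}, which we do through a sharp randomized
concentration inequality. The second is to control the remainder with no
dimensional factor. The resulting bound implies \eqref{eq:CYZ1} and
\eqref{eq:CYZ2}. For symmetric statistics of i.i.d.\ data it also divides their
replacement term by at least $d^{1/2}(1+\log d)$.

We use the following notation. The letters $C$ and $c_0$ denote positive
absolute constants, which may change from line to line. We write $\|\cdot\|$ for
the Euclidean and the operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt
norm, $\preceq$ for the order on symmetric matrices, and
$\|Y\|_p=(\E\|Y\|^p)^{1/p}$. For $t>0$ let $A^t=\{x:\dist(x,A)\le t\}$. Let
$(X_i')$ be an independent copy of $(X_i)$ and $\xi_i'=h_i(X_i')$. For a function
$F$ of the observations, $F^{(i)}$ is its value after $X_i$ is replaced by $X_i'$.

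Section \ref{sec:main} states the main results and Section \ref{sec:app} gives
two applications. The main theorems are proved in Section \ref{sec:proofs} and
the remaining statements in Section \ref{sec:other}. Two analytic lemmas are
proved in the appendix.

\section{Main results}\label{sec:main}

Throughout this section \eqref{eq:T} and \eqref{eq:norm} are in force.

\begin{theorem}\label{thm:1}
For every measurable $\Delta=\Delta(X_1,\dots,X_n)$ with $\Delta\ge\|D\|$,
\begin{equation}\label{eq:thm1}
d_c(T,Z)\le C\Bigl(\ell+d^{1/4}\,\E\Delta
+\sum_{i=1}^n\E\{\|\xi_i\|\,|\Delta-\Delta^{(i)}|\}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Compared with \eqref{eq:SZ}, the factor $d^{1/2}$ has disappeared, and $\|W\|$,
which is of order $d^{1/2}$, has become $d^{1/4}$. Other leave-one-out variables
$\tilde\Delta^{(i)}$ can also be used. If $X_i$ is independent of the pair
$(\tilde\Delta^{(i)},(X_j)_{j\ne i})$, then by the triangle inequality the $i$th
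summand in \eqref{eq:thm1} is at most
$\E\{(\|\xi_i\|+\E\|\xi_i\|)|\Delta-\tilde\Delta^{(i)}|\}$.
\end{remark}

The three coefficients are of the best possible order in every dimension.

\begin{proposition}\label{pro:sharp}
Fix $d$. Suppose that \eqref{eq:thm1} always holds with the coefficients $C$,
$Cd^{1/4}$, $C$ replaced by finite numbers $K_1$, $K_2$, $K_3$. Then
$K_1\ge c_0$, $K_2\ge c_0d^{1/4}$ and $K_3\ge c_0$.
\end{proposition}

So the factor $d^{1/4}$ is unavoidable if only the size of $D$ is known. It
disappears when we use the increments of the vector $D$ itself. Define
\[
\kappa=\Bigl(\sum_{i=1}^n\|D-D^{(i)}\|_2^2\Bigr)^{1/2},\qquad
\kappa'=\sum_{i=1}^n\|\xi_i\|_2\,\|D-D^{(i)}\|_2 ,
\]
and let $\lambda$ be the smallest number such that
\begin{equation}\label{eq:lambda}
\sum_{i=1}^n\E\bigl\{(\xi_i-\xi_i')(\xi_i-\xi_i')\tp\,
\one(\|\xi_i-\xi_i'\|>2\lambda)\bigr\}\preceq I_d .
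\end{equation}
Without the indicator the left side equals $2I_d$, so $\lambda$ is a median size
of the summands, taken in the worst direction. Markov's inequality shows that
$4\gamma$ and $2\beta$ satisfy \eqref{eq:lambda}. Hence $\lambda\le4\ell$.

\begin{theorem}\label{thm:2}
We have
\begin{equation}\label{eq:thm2}
d_c(T,Z)\le C\bigl(\ell+d^{1/4}\sqrt{\lambda\ell}+\E\|D\|+\min(\kappa,\kappa')\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Since $\lambda\le4\ell$, we always have
$d_c(T,Z)\le C(d^{1/4}\ell+\E\|D\|+\kappa')$. This implies \eqref{eq:CYZ1} and
\eqref{eq:CYZ2}, without the logarithm and without the last term of
\eqref{eq:CYZ2}. If the $X_i$ are i.i.d., the $h_i$ coincide and $D$ is
symmetric, then $\kappa=\kappa'/\sqrt d$, which is a further gain of $\sqrt d$.
\end{remark}

In the usual i.i.d.\ setting the first two terms of \eqref{eq:thm2} have the same
order.

\begin{corollary}\label{cor:iid}
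Let $\xi_i=Y_i/\sqrt n$, where the $Y_i$ are i.i.d.\ and
\begin{equation}\label{eq:L}
\E Y_1=0,\qquad \E Y_1Y_1\tp=I_d,\qquad
\E\{\|Y_1\|^2\ip{Y_1,u}^2\}\le Ld\quad\text{for all unit vectors }u .
\end{equation}
Then $d_c(T,Z)\le C(\sqrt L\,d/\sqrt n+\E\|D\|+\kappa)$.
\end{corollary}

\begin{remark}\label{rem:opt}
The last condition in \eqref{eq:L} holds if $\|Y_1\|^2\le Ld$, and also if
$\E\ip{Y_1,u}^4\le L$ for all unit $u$. The order $d/\sqrt n$ is optimal already
for $D=0$ and $L=1$: Zhilova \cite[Theorem 1.4(i)]{Zhi} gives a law with
$\|Y_1\|=\sqrt d$ and $d_c(W,Z)\ge c_0\min(1,d/\sqrt n)$.
\end{remark}

\begin{remark}
It is natural to expect $d_c(T,Z)\le C(\ell+\E\|D\|+\kappa)$ for all arrays.
Because $d^{1/4}\sqrt{\lambda\ell}\le\ell+\sqrt d\,\lambda$, Theorem \ref{thm:2}
proves this whenever $\sqrt d\,\lambda=O(\ell+\kappa)$. We have not proved it for
arrays in which a few directions are carried by much larger summands than the
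others. Nor do we know whether $\kappa'$ can be replaced by
$\sum_i\E\{\|\xi_i\|\|D-D^{(i)}\|\}$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{$U$-statistics}

Let the $X_i$ be i.i.d., let $n\ge2$, and let $H$ be a symmetric, centered,
$\R^d$-valued kernel. Put $g(x)=\E H(x,X_1)$ and
$U_n=\binom n2^{-1}\sum_{i<j}H(X_i,X_j)$.

\begin{theorem}\label{thm:U}
If $Y_i=g(X_i)$ satisfies \eqref{eq:L} and
$\sigma=\|H(X_1,X_2)-g(X_1)-g(X_2)\|_2$, then
\[
d_c\bigl(\tfrac12\sqrt n\,U_n,Z\bigr)\le C(\sqrt L\,d+\sigma)/\sqrt n .
\]
\end{theorem}

\begin{remark}
For $L=O(1)$, the right side of \eqref{eq:CYZ2} is here at least of order
$\{d^{5/4}+\sigma d^{1/2}(1+\log d)\}/\sqrt n$.
\end{remark}

\subsection{Smooth functions of a sample mean}

\begin{theorem}\label{thm:delta}
Let $Y_1,\dots,Y_n$ be i.i.d., satisfy \eqref{eq:L}, and have average $\bar Y$.
Let $F\colon\R^d\to\R^d$ be continuously differentiable with
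$\|\nabla F(x)-I_d\|\le K\|x\|$ for all $x$. Then
\[
d_c\bigl(\sqrt n\,(F(\bar Y)-F(0)),Z\bigr)\le C(\sqrt L+K)\,d/\sqrt n .
\]
\end{theorem}

\begin{remark}
If $L$, $K$ and $\sigma/d$ stay bounded, both theorems give normal approximation
as soon as $d^2/n\to0$. By Remark \ref{rem:opt}, this condition cannot be relaxed
even for the sample mean.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

\subsection{A randomized concentration inequality and two bounds for random signs}

Theorem \ref{thm:1} rests on the following inequality.

\begin{proposition}\label{pro:conc}
Under \eqref{eq:norm}, for every $A\in\mathcal A$ and every
$\Delta=\Delta(X_1,\dots,X_n)\ge0$, the probability
$\P(\dist(W,\partial A)\le\Delta)$ is at most the right side of \eqref{eq:thm1}.
\end{proposition}

We deduce this proposition and Theorem \ref{thm:2} from statements about
independent uniform signs $\e_i\in\{-1,1\}$. A \emph{frame} is a finite family of
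nonzero vectors with $\sum a_ia_i\tp=I_d$. For a function $F$ of the signs,
$F^{[i]}$ is its value after $\e_i$ is reversed, and
$\partial_iF=\e_i(F-F^{[i]})/2$, which does not depend on $\e_i$. We constantly use
\[
\E F^{[i]}=\E F,\qquad \E\,\e_iF=-\E\,\e_iF^{[i]}=\E\,\partial_iF .
\]
We also use that $\sum a_ia_i\tp\preceq I_d$ implies, for scalars or vectors $w_i$,
\begin{equation}\label{eq:frame}
\Bigl\|\sum_ia_iw_i\tp\Bigr\|_\HS^2\le\sum_i\|w_i\|^2 .
\end{equation}

\begin{proposition}\label{pro:A}
Let $(a_i)$ be a frame with $\sum\|a_i\|^4\le b^2$, and let $W=\sum\e_ia_i$. For
every $A\in\mathcal A$ and every function $\Delta\ge0$ of the signs,
\[
\P(\dist(W,\partial A)\le\Delta)\le C(b+d^{1/4}\E\Delta+\I),\qquad
\text{where }\ \I=\sum_i\|a_i\|\,\E|\Delta-\Delta^{[i]}| .
\]
\end{pro position}
\end{document}
```

The block above breaks off at a mistyped environment name. The complete paper follows.

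```latex
\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tp}{^{\top}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Dimension Dependence in Berry--Esseen Bounds\\
for Multivariate Nonlinear Statistics}
\author{}

\begin{document}
\maketitle

\begin{abstract}
We prove two Berry--Esseen bounds over convex sets for a statistic $T=W+D$ in
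$\R^d$, where $W$ is a sum of independent vectors. The first is the optimal form
of an inequality of Shao and Zhang: its three coefficients have orders $1$,
$d^{1/4}$ and $1$, and none can be lowered. The second controls $D$ by its mean
norm and its Efron--Stein sum, both with an absolute constant. For $U$-statistics
and smooth functions of sample means it gives the optimal rate $d/\sqrt n$.
\end{abstract}

\section{Introduction}

Consider a statistic $T\in\R^d$ of independent observations $X_1,\dots,X_n$,
split into a linear part and a remainder,
\begin{equation}\label{eq:T}
T=W+D,\qquad W=\sum_{i=1}^n\xi_i,\qquad \xi_i=h_i(X_i),\qquad D=D(X_1,\dots,X_n),
\end{equation}
and normalized so that
\begin{equation}\label{eq:norm}
\E\xi_i=0,\qquad \sum_{i=1}^n\E\,\xi_i\xi_i\tp=I_d .
\end{equation}
Put
\[
\gamma=\sum_{i=1}^n\E\|\xi_i\|^3,\qquad
\beta=\Bigl(\sum_{i=1}^n\E\|\xi_i\|^4\Bigr)^{1/2},\qquad \ell=\min(\gamma,\beta).
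\]
We study how $d_c(T,Z)=\sup_{A\in\mathcal A}|\P(T\in A)-\P(Z\in A)|$ depends on
$d$. Here $Z\sim N(0,I_d)$ and $\mathcal A$ is the class of convex Borel sets.

For the linear part, Bentkus \cite{Ben03,Ben05} obtained the order
$d^{1/4}\gamma$; see also \cite{Rai19}, and \cite{FK24} for fourth moments. The
factor $d^{1/4}$ was removed recently. Ling \cite[Theorem 1.1]{Ling} proved the
bound $980\gamma$, and Zhilova \cite[Theorems 1.1 and 1.2]{Zhi} proved the bounds
$17\beta$ and $50\gamma$. Thus, under \eqref{eq:norm},
\begin{equation}\label{eq:lin}
d_c(W,Z)\le C\ell .
\end{equation}

For nonlinear statistics with $d=1$, Chen and Shao \cite{CS07} introduced a
randomized concentration inequality, later refined by Shao and Zhou
\cite{SZh16}. Building on \cite{CF15}, Shao and Zhang \cite{SZ22} treated every
dimension. They showed that for $\Delta\ge\|D\|$,
\begin{equation}\label{eq:SZ}
d_c(T,Z)\le 259\,d^{1/2}\gamma+2\,\E\{\|W\|\Delta\}
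+2\sum_{i=1}^n\E\{\|\xi_i\|\,|\Delta-\Delta^{(i)}|\},
\end{equation}
where $\Delta^{(i)}$ is a version of $\Delta$ that does not involve $X_i$. They
left open whether $d^{1/2}$ can be lowered to $d^{1/4}$ and whether $\|W\|$ can
be removed. The strongest later results that we know are due to Cai, Yang and
Zhang \cite[Corollary 2.3 and Theorem 2.4]{CYZ}:
\begin{align}
d_c(T,Z)&\le C\Bigl\{d^{1/4}\gamma+\|D\|_{3/2}
+(1+\log d)\sum_i\|\xi_i\|_3\|D-D^{(i)}\|_2\Bigr\},\label{eq:CYZ1}\\
d_c(T,Z)&\le C\Bigl\{d^{1/4}\beta+\E\|D\|
+(1+\log d)\sum_i\|\xi_i\|_4\|D-D^{(i)}\|_2\nonumber\\
&\hspace{4.5cm}+d^{1/8}\Bigl(\sum_i\|\xi_i\|_4^2\|D-D^{(i)}\|_2\Bigr)^{1/2}\Bigr\}.
\label{eq:CYZ2}
\end{align}
None of \eqref{eq:SZ}--\eqref{eq:CYZ2} reduces to \eqref{eq:lin} when $D=0$.

This paper has two aims. The first is to find the correct order of every
coefficient in \eqref{eq:SZ}, which we do through a sharp randomized
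concentration inequality. The second is to control the remainder with no
dimensional factor. The resulting bound implies \eqref{eq:CYZ1} and
\eqref{eq:CYZ2}. For symmetric statistics of i.i.d.\ data it also divides their
replacement term by at least $d^{1/2}(1+\log d)$.

We use the following notation. The letters $C$ and $c_0$ denote positive
absolute constants, which may change from line to line. We write $\|\cdot\|$ for
the Euclidean and the operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt
norm, $\preceq$ for the order on symmetric matrices, and
$\|Y\|_p=(\E\|Y\|^p)^{1/p}$. For $t>0$ let $A^t=\{x:\dist(x,A)\le t\}$. Let
$(X_i')$ be an independent copy of $(X_i)$ and $\xi_i'=h_i(X_i')$. For a function
$F$ of the observations, $F^{(i)}$ is its value after $X_i$ is replaced by $X_i'$.

Section \ref{sec:main} states the main results and Section \ref{sec:app} gives
two applications. The main theorems are proved in Section \ref{sec:proofs} and
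the remaining statements in Section \ref{sec:other}. Two analytic lemmas are
proved in the appendix.

\section{Main results}\label{sec:main}

Throughout this section \eqref{eq:T} and \eqref{eq:norm} are in force.

\begin{theorem}\label{thm:1}
For every measurable $\Delta=\Delta(X_1,\dots,X_n)$ with $\Delta\ge\|D\|$,
\begin{equation}\label{eq:thm1}
d_c(T,Z)\le C\Bigl(\ell+d^{1/4}\,\E\Delta
+\sum_{i=1}^n\E\{\|\xi_i\|\,|\Delta-\Delta^{(i)}|\}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
Compared with \eqref{eq:SZ}, the factor $d^{1/2}$ has disappeared, and $\|W\|$,
which is of order $d^{1/2}$, has become $d^{1/4}$. Other leave-one-out variables
$\tilde\Delta^{(i)}$ can also be used. If $X_i$ is independent of the pair
$(\tilde\Delta^{(i)},(X_j)_{j\ne i})$, then by the triangle inequality the $i$th
summand in \eqref{eq:thm1} is at most
$\E\{(\|\xi_i\|+\E\|\xi_i\|)|\Delta-\tilde\Delta^{(i)}|\}$.
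\end{remark}

The three coefficients are of the best possible order in every dimension.

\begin{proposition}\label{pro:sharp}
Fix $d$. Suppose that \eqref{eq:thm1} always holds with the coefficients $C$,
$Cd^{1/4}$, $C$ replaced by finite numbers $K_1$, $K_2$, $K_3$. Then
$K_1\ge c_0$, $K_2\ge c_0d^{1/4}$ and $K_3\ge c_0$.
\end{proposition}

So the factor $d^{1/4}$ is unavoidable if only the size of $D$ is known. It
disappears when we use the increments of the vector $D$ itself. Define
\[
\kappa=\Bigl(\sum_{i=1}^n\|D-D^{(i)}\|_2^2\Bigr)^{1/2},\qquad
\kappa'=\sum_{i=1}^n\|\xi_i\|_2\,\|D-D^{(i)}\|_2 ,
\]
and let $\lambda$ be the smallest number such that
\begin{equation}\label{eq:lambda}
\sum_{i=1}^n\E\bigl\{(\xi_i-\xi_i')(\xi_i-\xi_i')\tp\,
\one(\|\xi_i-\xi_i'\|>2\lambda)\bigr\}\preceq I_d .
\end{equation}
Without the indicator the left side equals $2I_d$, so $\lambda$ is a median size
of the summands, taken in the worst direction. Markov's inequality shows that
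$4\gamma$ and $2\beta$ satisfy \eqref{eq:lambda}. Hence $\lambda\le4\ell$.

\begin{theorem}\label{thm:2}
We have
\begin{equation}\label{eq:thm2}
d_c(T,Z)\le C\bigl(\ell+d^{1/4}\sqrt{\lambda\ell}+\E\|D\|+\min(\kappa,\kappa')\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Since $\lambda\le4\ell$, we always have
$d_c(T,Z)\le C(d^{1/4}\ell+\E\|D\|+\kappa')$. This implies \eqref{eq:CYZ1} and
\eqref{eq:CYZ2}, without the logarithm and without the last term of
\eqref{eq:CYZ2}. If the $X_i$ are i.i.d., the $h_i$ coincide and $D$ is
symmetric, then $\kappa=\kappa'/\sqrt d$, which is a further gain of $\sqrt d$.
\end{remark}

In the usual i.i.d.\ setting the first two terms of \eqref{eq:thm2} obey the same
bound.

\begin{corollary}\label{cor:iid}
Let $\xi_i=Y_i/\sqrt n$, where the $Y_i$ are i.i.d.\ and
\begin{equation}\label{eq:L}
\E Y_1=0,\qquad \E Y_1Y_1\tp=I_d,\qquad
\E\{\|Y_1\|^2\ip{Y_1,u}^2\}\le Ld\quad\text{for all unit vectors }u .
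\end{equation}
Then $d_c(T,Z)\le C(\sqrt L\,d/\sqrt n+\E\|D\|+\kappa)$.
\end{corollary}

\begin{remark}\label{rem:opt}
The last condition in \eqref{eq:L} holds if $\|Y_1\|^2\le Ld$, and also if
$\E\ip{Y_1,u}^4\le L$ for all unit $u$. The order $d/\sqrt n$ is optimal already
for $D=0$ and $L=1$: Zhilova \cite[Theorem 1.4(i)]{Zhi} gives a law with
$\|Y_1\|=\sqrt d$ and $d_c(W,Z)\ge c_0\min(1,d/\sqrt n)$.
\end{remark}

\begin{remark}
It is natural to expect $d_c(T,Z)\le C(\ell+\E\|D\|+\kappa)$ for all arrays.
Because $d^{1/4}\sqrt{\lambda\ell}\le\ell+\sqrt d\,\lambda$, Theorem \ref{thm:2}
proves this whenever $\sqrt d\,\lambda=O(\ell+\kappa)$. We have not proved it for
arrays in which a few directions are carried by much larger summands than the
others. Nor do we know whether $\kappa'$ can be replaced by
$\sum_i\E\{\|\xi_i\|\|D-D^{(i)}\|\}$.
\end{remark}

\section{Applications}\label{sec:app}

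\subsection{$U$-statistics}

Let the $X_i$ be i.i.d., let $n\ge2$, and let $H$ be a symmetric, centered,
$\R^d$-valued kernel. Put $g(x)=\E H(x,X_1)$ and
$U_n=\binom n2^{-1}\sum_{i<j}H(X_i,X_j)$.

\begin{theorem}\label{thm:U}
If $Y_i=g(X_i)$ satisfies \eqref{eq:L} and
$\sigma=\|H(X_1,X_2)-g(X_1)-g(X_2)\|_2$, then
\[
d_c\bigl(\tfrac12\sqrt n\,U_n,Z\bigr)\le C(\sqrt L\,d+\sigma)/\sqrt n .
\]
\end{theorem}

\begin{remark}
For comparison, the right side of \eqref{eq:CYZ2} is here at least of order
$\{d^{5/4}+\sigma d^{1/2}(1+\log d)\}/\sqrt n$.
\end{remark}

\subsection{Smooth functions of a sample mean}

\begin{theorem}\label{thm:delta}
Let $Y_1,\dots,Y_n$ be i.i.d., satisfy \eqref{eq:L}, and have average $\bar Y$.
Let $F\colon\R^d\to\R^d$ be continuously differentiable with
$\|\nabla F(x)-I_d\|\le K\|x\|$ for all $x$. Then
\[
d_c\bigl(\sqrt n\,(F(\bar Y)-F(0)),Z\bigr)\le C(\sqrt L+K)\,d/\sqrt n .
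\]
\end{theorem}

\begin{remark}
If $L$, $K$ and $\sigma/d$ stay bounded, both theorems give normal approximation
as soon as $d^2/n\to0$. By Remark \ref{rem:opt}, this condition cannot be relaxed
even for the sample mean.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

\subsection{A randomized concentration inequality and two bounds for random signs}

Theorem \ref{thm:1} rests on the following inequality.

\begin{proposition}\label{pro:conc}
Under \eqref{eq:norm}, for every $A\in\mathcal A$ and every
$\Delta=\Delta(X_1,\dots,X_n)\ge0$, the probability
$\P(\dist(W,\partial A)\le\Delta)$ is at most the right side of \eqref{eq:thm1}.
\end{proposition}

We deduce this proposition and Theorem \ref{thm:2} from statements about
independent uniform signs $\e_i\in\{-1,1\}$. A \emph{frame} is a finite family of
nonzero vectors with $\sum a_ia_i\tp=I_d$. For a function $F$ of the signs,
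$F^{[i]}$ is its value after $\e_i$ is reversed, and
$\partial_iF=\e_i(F-F^{[i]})/2$, which does not depend on $\e_i$. We constantly use
\[
\E F^{[i]}=\E F,\qquad \E\,\e_iF=-\E\,\e_iF^{[i]}=\E\,\partial_iF .
\]
We also use that $\sum a_ia_i\tp\preceq I_d$ implies, for scalars or vectors $w_i$,
\begin{equation}\label{eq:frame}
\Bigl\|\sum_ia_iw_i\tp\Bigr\|_\HS^2\le\sum_i\|w_i\|^2 .
\end{equation}

\begin{proposition}\label{pro:A}
Let $(a_i)$ be a frame with $\sum\|a_i\|^4\le b^2$, and let $W=\sum\e_ia_i$. For
every $A\in\mathcal A$ and every function $\Delta\ge0$ of the signs,
\[
\P(\dist(W,\partial A)\le\Delta)\le C(b+d^{1/4}\E\Delta+\I),\qquad
\text{where }\ \I=\sum_i\|a_i\|\,\E|\Delta-\Delta^{[i]}| .
\]
\end{proposition}

\begin{proposition}\label{pro:C}
In the same setting, suppose also that $\max\|a_i\|\le\lambda\le b$. Let $D$ be a
centered $\R^d$-valued function of the signs with
$\sum\E\|\partial_iD\|^2\le\kappa^2$. Then
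\[
d_c(W+D,Z)\le C\bigl(d^{1/4}\sqrt{b\lambda}+\kappa\bigr).
\]
\end{proposition}

These are proved in Subsections \ref{sub:A} and \ref{sub:C}.

\subsection{Proofs of Proposition \ref{pro:conc} and Theorems \ref{thm:1} and \ref{thm:2}}

We pass to signs by random swaps with an independent copy, as Zhilova \cite{Zhi}
does for linear statistics. We may assume $\ell\le1$. Take signs $\e_i$
independent of $(X_i,X_i')_i$, and evaluate all statistics at the sample whose
$i$th entry is $X_i$ if $\e_i=1$ and $X_i'$ otherwise. This does not change their
joint law. Moreover, $(F,F^{[i]})$ has the law of the original pair $(F,F^{(i)})$.

Fix a deterministic index set $J_0$ with $\sum_{i\in J_0}\E\|\xi_i\|^2\le1/8$, and
put
\[
a_i=\tfrac12(\xi_i-\xi_i'),\quad J=\{i\notin J_0:0<\|a_i\|\le\lambda\},\quad
\Sigma=\sum_{i\in J}a_ia_i\tp,\quad b_0^2=\sum_{i\in J}\|a_i\|^4 .
\]
Since $\sum_i\E a_ia_i\tp=I_d/2$, \eqref{eq:lambda} gives
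$\frac3{16}I_d\preceq\E\Sigma\preceq\frac12I_d$. By independence,
\[
\E\|\Sigma-\E\Sigma\|_\HS^2\le\E b_0^2\le\min(\beta^2,\lambda\gamma)\le4\ell^2 .
\]
So the event $\mathcal E=\{I_d/8\preceq\Sigma\preceq I_d\}$ fails with probability
at most $C\ell$. Let $\mathcal G$ be generated by the pairs $(X_i,X_i')$ and the
signs $\e_i$, $i\notin J$. On $\mathcal E$ we can write
\[
W=w_0+\Sigma^{1/2}W^*,\qquad W^*=\sum_{i\in J}\e_i\,\Sigma^{-1/2}a_i,\qquad
\|\Sigma^{-1/2}\|\le3,
\]
with $w_0$ measurable with respect to $\mathcal G$. Given $\mathcal G$, the vector
$W^*$ is a sum of independent signs over a frame.

\begin{proof}[Proof of Proposition \ref{pro:conc} and Theorem \ref{thm:1}]
Take $J_0=\emptyset$. On $\mathcal E$, apply Proposition \ref{pro:A} conditionally
to $W^*$, the set $\Sigma^{-1/2}(A-w_0)$ and the width $3\Delta$, with $b=9b_0$.
Then take expectations. Proposition \ref{pro:conc} follows because
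$\E b_0\le2\ell$ and, by exchangeability,
\[
\E\{\|a_i\||\Delta-\Delta^{[i]}|\}
=\tfrac12\E\{\|\xi_i-\xi_i'\||\Delta-\Delta^{(i)}|\}
\le\E\{\|\xi_i\||\Delta-\Delta^{(i)}|\}.
\]
If exactly one of $W$ and $T$ lies in $A$, the segment between them meets
$\partial A$, so $\dist(W,\partial A)\le\|D\|$. Theorem \ref{thm:1} now follows
from \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
On $\mathcal E$ let $D^*=\Sigma^{-1/2}D$ and $m=\E(D^*\mid\mathcal G)$. Apply
Proposition \ref{pro:C} conditionally, once with remainder $D^*-m$ and once with
remainder $0$, using the parameters $3\lambda$ and $9b_0+3\lambda$. Since
$d_c(Z+m,Z)\le\|m\|$, the conditional convex distance between $W^*+D^*$ and $W^*$
is at most
\[
\|m\|+Cd^{1/4}\sqrt{\lambda(b_0+\lambda)}
+C\Bigl(\sum_{i\in J}\E(\|D-D^{[i]}\|^2\mid\mathcal G)\Bigr)^{1/2}.
\]
Write $\theta_i=\|D-D^{(i)}\|_2$. Taking expectations and using \eqref{eq:lin} and
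$\lambda\le4\ell$, we obtain
\[
d_c(T,Z)\le C\Bigl\{\ell+d^{1/4}\sqrt{\lambda\ell}+\E\|D\|
+\Bigl(\sum_{i\notin J_0}\theta_i^2\Bigr)^{1/2}\Bigr\}.
\]
The choice $J_0=\emptyset$ gives the bound with $\kappa$. The set
$J_0=\{i:\theta_i>8\kappa'\|\xi_i\|_2\}$ is also admissible, and for it
$\sum_{i\notin J_0}\theta_i^2\le8\kappa'^2$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:A}}\label{sub:A}

Following Nazarov's argument for the Gaussian perimeter \cite{Naz03}, we treat
supporting hyperplanes near the origin and far from it separately. For the near
ones we use monotonicity, as in \cite{CS07,CF15,SZ22}. For the far ones we move
one half of the sum in the direction of the other half. The next lemma covers
both cases. Throughout, $r=d^{1/4}$ and $\delta_i=|\Delta-\Delta^{[i]}|$.

\begin{lemma}\label{lem:block}
Let $V=\sum\e_ia_i$, where $I_d/4\preceq\sum a_ia_i\tp\preceq I_d$ and
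$\sum\|a_i\|^4\le b^2$. Let $0<\Delta\le1$ and $\I=\sum\|a_i\|\E\delta_i$. Let
$\mathcal U$ be a finite nonempty set of pairs $(u,c)\in\R^d\times\R$ with
$\|u\|=1$, and put
\[
\rho=\max_{(u,c)\in\mathcal U}(\ip{V,u}-c),\qquad \mathcal S=\{|\rho|\le\Delta\}.
\]
\begin{enumerate}
\item[\textup{(i)}] Let $R>0$ and $y=\sum v_ia_i$, where $v=(v_i)$ is deterministic
and $|v_i|\le R\|a_i\|$. If $\ip{y,u}\ge R$ for all $(u,c)\in\mathcal U$, then
$\P(\mathcal S)\le C(b+\I+R^{-1}\|v\|\,\E\Delta)$.
\item[\textup{(ii)}] If $R\ge r$ and $c\le R$ for all $(u,c)\in\mathcal U$, then
$\P(\mathcal S)\le C(b+\I+R\,\E\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,c)$ be a maximizer, viewed as a function of the signs, and let
$\tau_i=-2\e_i\ip{a_i,u}$. Then $\rho^{[i]}\ge\rho+\tau_i$ and
$1\le\sum\tau_i^2\le4$. For $\theta\in\{-2,2\}$ define
\[
F_\theta=(\rho-\theta\Delta)_+,\qquad
B_{i,\theta}=F_\theta^{[i]}-F_\theta-\tau_i\one(F_\theta>0)+2\delta_i .
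\]
With $z=\rho-\theta\Delta$ we have
\begin{equation}\label{eq:Bpos}
B_{i,\theta}\ge(z+\tau_i)_+-z_+-\tau_i\one(z>0)\ge0 .
\end{equation}
Since $\E F_\theta^{[i]}=\E F_\theta$,
\begin{equation}\label{eq:Bsum}
\sum_i\|a_i\|\,\E B_{i,\theta}
=2\,\E\Bigl\{\Bigl\langle\sum_i\|a_i\|\e_ia_i,u\Bigr\rangle\one(F_\theta>0)\Bigr\}
+2\I\le2(b+\I).
\end{equation}

(i) Put $\Lambda=\sum v_i\e_i$. As $\E\e_i\delta_i=0$,
\[
\sum_iv_i\,\E\e_iB_{i,\theta}
=2\,\E\{\ip{y,u}\one(F_\theta>0)\}-2\,\E\{\Lambda F_\theta\}.
\]
By \eqref{eq:Bpos} and \eqref{eq:Bsum}, the left side is at most $2R(b+\I)$ in
absolute value. Subtract the identities for $\theta=-2$ and $\theta=2$. Since
$\one(F_{-2}>0)-\one(F_2>0)\ge\one_{\mathcal S}$ and $0\le F_{-2}-F_2\le4\Delta$,
\[
R\,\P(\mathcal S)\le4\,\E\{|\Lambda|\Delta\}+2R(b+\I).
\]
Let $G$ be $\Lambda/\|v\|$ truncated to $[-1,1]$. Then
$|\Lambda|\le\|v\|+\Lambda G$ and $|\partial_iG|\le|v_i|/\|v\|$. Hence
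\[
\E\{|\Lambda|\Delta\}\le\|v\|\E\Delta+\sum_iv_i\,\E\,\partial_i(G\Delta)
\le2\|v\|\E\Delta+R\I/2,
\]
which proves (i).

(ii) We first cut off large values of $\rho$. Let
$\tilde\Delta=\Delta\min\{1,(2-\rho/R)_+\}$. Then $\tilde\Delta=\Delta$ on
$\mathcal S$, and $\ip{V,u}=\rho+c\le3R$ wherever $\tilde\Delta>0$. Also
\[
|\tilde\Delta-\tilde\Delta^{[i]}|
\le\delta_i+R^{-1}\min(\Delta,\Delta^{[i]})\,|\rho-\rho^{[i]}| .
\]
By symmetry and $(\rho-\rho^{[i]})_+\le|\tau_i|$, the last term has mean at most
$2R^{-1}\E\{\Delta|\tau_i|\}$. As $\sum\|a_i\||\tau_i|\le2\sqrt d\le2R^2$,
\begin{equation}\label{eq:cut}
\sum_i\|a_i\|\,\E|\tilde\Delta-\tilde\Delta^{[i]}|\le\I+4R\,\E\Delta .
\end{equation}

Let $\psi_s(x)=\int_{-2s}^{2s}(x-z)_+\,dz$. This function is convex and
nondecreasing in $x$, with $\psi_s''=1$ on $(-2s,2s)$, $0\le\psi_s'\le4s$ and
$|\psi_s'-\psi_{s'}'|\le4|s-s'|$. Put
\[
Q_i=\psi_{\tilde\Delta}(\rho^{[i]})-\psi_{\tilde\Delta}(\rho)
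-\tau_i\psi_{\tilde\Delta}'(\rho).
\]
Then $Q_i\ge0$, and $Q_i\ge\frac12\min(|\tau_i|,\Delta)^2$ on $\mathcal S$. With
$\chi=\psi_{\tilde\Delta}-\psi_{\tilde\Delta^{[i]}}$, symmetry gives
\[
\E\{\psi_{\tilde\Delta}(\rho^{[i]})-\psi_{\tilde\Delta}(\rho)\}
=\tfrac12\E\{\chi(\rho^{[i]})-\chi(\rho)\}
\le4\|a_i\|\,\E|\tilde\Delta-\tilde\Delta^{[i]}| .
\]
Moreover $-\sum_i\tau_i\psi'_{\tilde\Delta}(\rho)
=2\ip{V,u}\psi'_{\tilde\Delta}(\rho)\le24R\Delta$. By \eqref{eq:cut},
\begin{equation}\label{eq:Qsum}
\sum_i\E Q_i\le4\I+40R\,\E\Delta .
\end{equation}

Now work on $\mathcal S$. If $|\tau_i|\le6\Delta$, then $\tau_i^2\le72Q_i$. If
$|\tau_i|>6\Delta$, then \eqref{eq:Bpos} with $\theta=2\,\mathrm{sgn}(\tau_i)$ gives
$B_{i,\theta}\ge|\tau_i|/2$, and so $\tau_i^2\le4\|a_i\|B_{i,\theta}$. Therefore
\[
\one_{\mathcal S}\le\one_{\mathcal S}\sum_i\tau_i^2
\le72\sum_iQ_i+4\sum_i\|a_i\|(B_{i,2}+B_{i,-2}),
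\]
and (ii) follows from \eqref{eq:Bsum} and \eqref{eq:Qsum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:A}]
We may assume $b\le1/2$ and $\partial A\ne\emptyset$. We may also assume
$0<\Delta\le1$: replace $\Delta$ by $\min(\Delta+\iota,1)$, at the cost of
$\P(\Delta>1)\le\E\Delta$, and let $\iota\downarrow0$.

The signed distance to $\partial A$, positive outside $A$, is the maximum of
$\ip{x,u}-c$ over the half-spaces $\{\ip{\cdot,u}\le c\}\supset A$ with $\|u\|=1$.
Since $W$ takes finitely many values, finitely many pairs $(u,c)$ suffice at
$x=W$. Call this family $\mathcal U$ and the maximum $\rho$. We must bound
$\P(|\rho|\le\Delta)$.

For random signs $\sigma_i$ we have $\E\|\sum\sigma_ia_ia_i\tp\|_\HS^2\le b^2$.
Hence, as in \cite{Ling,Zhi}, the indices split into blocks $J_1,J_2$ whose
matrices $\Sigma_j=\sum_{i\in J_j}a_ia_i\tp$ satisfy $\Sigma_j\succeq I_d/4$. Put
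$W_j=\sum_{i\in J_j}\e_ia_i$ and $z_i=\Sigma_j^{-1}a_i$ for $i\in J_j$. Define
\[
N(x)=\Bigl(\sum_i\frac{\ip{z_i,x}^4}{\|a_i\|^2}\Bigr)^{1/4},\qquad
R(x)=(d+N(x)^4)^{1/4},\qquad R_j=R(W_j).
\]
We have $\|z_i\|\le4\|a_i\|$, $2\|x\|^2\le\sum\ip{z_i,x}^2\le8\|x\|^2$ and
$\sum\|a_i\|^2=d$. So $N$ is a norm with $\|x\|/r\le N(x)\le4\|x\|$. Let $(u,c)$ be
a maximizer at $W$. We divide the event $\{|\rho|\le\Delta\}$ into two cases. In
both, $k$ denotes the block other than $j$, and we condition on block $j$.

\emph{Case 1: $|\ip{W_j,u}|\ge2R_j$ for some $j$.} Write $x=W_j$ and
$s_i=\ip{z_i,x}$ for $i\in J_k$. Then $x=\sum s_ia_i$ and $\sum s_i^2\le4\|x\|^2$.
Let $v_i=s_i\one(|s_i|\le R_j\|a_i\|)$ and $y=\sum v_ia_i$. By \eqref{eq:frame},
\[
\|x-y\|^2\le\sum_{i\in J_k}(s_i-v_i)^2\le N(x)^4/R_j^2\le R_j^2,
\qquad \|v\|\le2\|x\|\le2rR_j .
\]
For each choice of sign, apply Lemma \ref{lem:block}(i) to $V=W_k$, the vector
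$\pm y$, and the family
\[
\{(u',c'-\ip{x,u'}):(u',c')\in\mathcal U,\ \pm\ip{x,u'}\ge2R_j\}.
\]
In Case 1 one of these two families contains the maximizer, so its maximum equals
$\rho$. After averaging, Case 1 has probability at most $C(b+\I+r\E\Delta)$.

\emph{Case 2: $|\ip{W_j,u}|<2R_j$ for both $j$.} Choose $j$ with $R_j\ge R_k$.
Then $c-\ip{W_j,u}=\ip{W_k,u}-\rho\le3R_j$. Apply Lemma \ref{lem:block}(ii) to
$V=W_k$ and the family
\[
\{(u',c'-\ip{W_j,u'}):(u',c')\in\mathcal U,\ c'-\ip{W_j,u'}\le3R_j\},
\]
which depends only on block $j$. Summing over $j$, Case 2 has probability at most
$C(b+\I+\E\{(R_1+R_2)\Delta\})$.

It remains to show that
\begin{equation}\label{eq:R}
\E\{R_j\Delta\}\le C(r\E\Delta+\I).
\end{equation}
The function $R$ is smooth, $4$-Lipschitz and at least $r\ge1$. It satisfies
\[
\ip{x,\nabla R(x)}=R(x)-\frac d{R(x)^3}\ge R(x)-r,\qquad
\nabla^2R(x)[a,a]\le\frac3{R(x)^3}\sum_l\frac{\ip{z_l,x}^2\ip{z_l,a}^2}{\|a_l\|^2}.
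\]
Writing $x_{i,s}=W_j-2s\e_ia_i$, we get
\[
\E\{(R_j-r)\Delta\}\le\sum_{i\in J_j}\E\,\partial_i\bigl(\Delta\ip{a_i,\nabla R(W_j)}\bigr)
\le2\I+\E\Bigl\{\Delta\sum_{i\in J_j}\int_0^1\nabla^2R(x_{i,s})[a_i,a_i]\,ds\Bigr\}.
\]
Here $R(x_{i,s})\ge\max(1,R_j-8)\ge R_j/9$ and
$\ip{z_l,x_{i,s}}^2\le2\ip{z_l,W_j}^2+8\ip{z_l,a_i}^2$. Since
$\sum_i\ip{z_l,a_i}^2\le16\|a_l\|^2$, the sum of integrals is at most
\[
CR_j^{-3}\Bigl(\|W_j\|^2+\sum_iN(a_i)^4\Bigr)\le CR_j^{-3}(r^2R_j^2+b^2)\le Cr .
\]
This proves \eqref{eq:R} and the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{pro:C}}\label{sub:C}

The plan is to make $D$ independent of a small block of signs and to replace that
block by a Gaussian vector. The resulting vector is close to $Z$ even in total
variation.

We use the Gaussian boundary estimate of Ball \cite{Ball93}, in the form found in
\cite{Ben03,Rai19}:
\begin{equation}\label{eq:Ball}
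\P(\dist(Z,\partial A)\le t)\le Cd^{1/4}t,\qquad A\in\mathcal A,\ t>0 .
\end{equation}
We also need two lemmas, proved in the appendix. Let $\mu$ be the law of $Z$ and
$\LL f=\tr\nabla^2f-\ip{x,\nabla f}$.

\begin{lemma}\label{lem:TV}
Let $Y$ have a bounded density with respect to $\mu$. Suppose that a random vector
$V$, a random matrix $H$ and a matrix field $N_0\in L^2(\mu)$ satisfy
\begin{equation}\label{eq:stein}
\E\LL f(Y)=\E\ip{V,\nabla f(Y)}+\E\ip{H,\nabla^2f(Y)}+\int\ip{N_0,\nabla^2f}\,d\mu
\end{equation}
for all polynomials $f$. If $\E\|V\|^2+\E\|H\|_\HS^2\le\eta^2$ and
$\int\|N_0\|_\HS\,d\mu\le\eta^2$, then $d_{TV}(Y,Z)\le C\eta$.
\end{lemma}

\begin{lemma}\label{lem:W1}
Let $(a_i)$ be a frame with $\max\|a_i\|\le\lambda$ and $\sum\|a_i\|^4\le b^2$. Let
$\phi\in C^1(\R^d)$ satisfy $|\ip{y,\nabla\phi(x)}|\le K\|y\|+\|My\|$ for all
$x,y$, where $M$ is a matrix. Then
\[
\Bigl|\E\phi\Bigl(\sum\e_ia_i\Bigr)-\E\phi(Z)\Bigr|
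\le C\bigl(Kd^{1/4}\sqrt{b\lambda}+\lambda\|M\|_\HS\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pro:C}]
Put
\[
\eta=d^{1/4}\sqrt{b\lambda}+\kappa,\qquad t=\eta d^{-1/4},\qquad p=\eta d^{-1/2}.
\]
We may assume $\eta\le1/36$. Note that
\begin{equation}\label{eq:par}
\lambda^2\le b\lambda\le t^2=\eta p .
\end{equation}

\emph{Step 1: choice of a block.} Put each index into a set $S$ independently with
probability $p$. Let $\Sigma_S=\sum_{i\in S}a_ia_i\tp$ and
$G_i=(\one(i\in S)-p)a_ia_i\tp$. The matrix $\sum\E G_i^2$ has norm at most
$p\lambda^2$ and trace at most $pb^2$. By \eqref{eq:par},
\[
\E\tr(\Sigma_S-pI_d)^4\le3\tr\Bigl(\sum\E G_i^2\Bigr)^2+\sum\E\tr G_i^4
\le3p^2\lambda^2b^2+p\lambda^4b^2\le4\eta^2p^4 .
\]
By Markov's inequality we can therefore fix $S$ so that
\begin{equation}\label{eq:S}
\tfrac p2I_d\preceq\Sigma_S\preceq\tfrac{3p}2I_d,\qquad
\sum_{i\in S}\|a_i\|^4\le4pb^2,\qquad
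\sum_{i\in S}\E\|\partial_iD\|^2\le4p\kappa^2 .
\end{equation}
Let $D_0=\E(D\mid\e_i,\,i\notin S)$ and
\[
Y_0=\sum_{i\notin S}\e_ia_i+D_0,\qquad W_S=\sum_{i\in S}\e_ia_i,\qquad
e_i=\partial_iD_0,\qquad c_i=a_i+e_i .
\]
For $i\notin S$ we have $Y_0^{[i]}=Y_0-2\e_ic_i$. The Jensen and Efron--Stein
inequalities give $\E\|D_0\|^2\le\sum\E\|e_i\|^2\le\kappa^2$ and
$\E\|D-D_0\|^2\le4p\kappa^2$. Hence
\begin{equation}\label{eq:cheb}
\P(\|W+D-(Y_0+W_S)\|>t)\le4p\kappa^2/t^2\le4\eta .
\end{equation}
In Steps 2 and 3, sums without a stated range are over $i\notin S$.

\emph{Step 2: a total variation bound.} Let $Z_S\sim N(0,\Sigma_S)$ be independent
of the signs, and let $Y=Y_0+Z_S$. We claim that
\begin{equation}\label{eq:TV}
d_{TV}(Y,Z)\le C\eta .
\end{equation}
For a polynomial $f$, Gaussian integration by parts in $Z_S$ gives
\[
-\E\LL f(Y)=\E\ip{D_0,\nabla f(Y)}
+\sum\E\bigl\{\e_i\ip{a_i,\nabla f(Y)}-\nabla^2f(Y)[a_i,a_i]\bigr\}.
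\]
Put $k_i(s)=\nabla^2f(Y-2s\e_ic_i)$. Symmetrizing in $\e_i$ shows that the $i$th
summand equals
\begin{equation}\label{eq:term}
\E\Bigl\{\int_0^1k_i(s)[a_i,e_i]\,ds
+\Bigl(\int_0^1k_i(s)\,ds-\frac{k_i(0)+k_i(1)}2\Bigr)[a_i,a_i]\Bigr\}.
\end{equation}
Split this expectation according to whether $\|e_i\|>\|a_i\|$. Since
$\Sigma_S\prec I_d$, every translate of $Z_S$ has a bounded density with respect to
$\mu$. So the parts with $\|e_i\|>\|a_i\|$ add up to
$-\int\ip{N_0,\nabla^2f}\,d\mu$ for a bounded field $N_0$, and
\[
\int\|N_0\|_\HS\,d\mu
\le\sum\E\{(\|a_i\|\|e_i\|+2\|a_i\|^2)\one(\|e_i\|>\|a_i\|)\}\le3\kappa^2 .
\]
On $\{\|e_i\|\le\|a_i\|\}$, condition on the signs and absorb the shift into the
density of $Z_S$. This replaces $k_i(s)$ by $\nabla^2f(Y)L_i(s)$, where
\[
L_i(s)=\exp(s\nu_ig_i-s^2\nu_i^2/2),\qquad
\nu_i=2\|\Sigma_S^{-1/2}c_i\|\le6\|a_i\|/\sqrt p\le1,
\]
and $g_i$ is conditionally standard normal. For $0\le s\le1$, the conditional
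$L^2$ norms of $L_i(s)$ and $L_i''(s)$ are at most $C$ and $C\nu_i^2$. By the error
formula for the trapezoidal rule, these parts of \eqref{eq:term} add up to
$-\E\ip{H,\nabla^2f(Y)}$, where
\[
H=\sum a_i(\alpha_ie_i+\alpha_i'a_i)\tp,\qquad
\E(\alpha_i^2\mid\e)\le C,\qquad \E(\alpha_i'^2\mid\e)\le C\|a_i\|^4/p^2 .
\]
By \eqref{eq:frame} and \eqref{eq:par},
$\E\|H\|_\HS^2\le C(\kappa^2+\lambda^2b^2/p^2)\le C\eta^2$. Thus \eqref{eq:stein}
holds with $V=-D_0$, and Lemma \ref{lem:TV} gives \eqref{eq:TV}.

\emph{Step 3: a Lipschitz estimate.} Let $\omega(s)=s^2/2$ for $0\le s\le1$ and
$\omega(s)=s-1/2$ for $s>1$. For a nonempty closed convex set $K$, define
\[
\Psi_K=\omega(\dist(\cdot,K)/t),\qquad h=1-\Psi_K+\Psi_{K^t},\qquad
\phi(x)=\E h(Y_0+x).
\]
Then $\one_K\le h\le\one_{K^{2t}}$. We claim that there is a matrix $M$ such that
\begin{equation}\label{eq:lip}
|\ip{y,\nabla\phi(x)}|\le C\|y\|+\|My\|\quad\text{for all }x,y,\qquad
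\|M\|_\HS\le C\kappa/t .
\end{equation}
Let $\Psi$ be $\Psi_K$ or $\Psi_{K^t}$. It is a Moreau envelope of a convex
$t^{-1}$-Lipschitz function. So it is convex, $\|\nabla\Psi\|\le1/t$, and
$\nabla\Psi$ is $t^{-2}$-Lipschitz. Consequently
\[
\ip{z-z',\nabla\Psi(z)-\nabla\Psi(z')}\ge t^2\|\nabla\Psi(z)-\nabla\Psi(z')\|^2 .
\]
Put $U=Y_0+x$, $w_i=\partial_i(\nabla\Psi(U))$ and
\[
B_i=\Psi(U^{[i]})-\Psi(U)+2\e_i\ip{c_i,\nabla\Psi(U)}\ge0 .
\]
Then $\E B_i=2\E\ip{c_i,w_i}$ and $\ip{c_i,w_i}\ge t^2\|w_i\|^2$. Hence
$\ip{e_i,w_i}\le\frac12\ip{c_i,w_i}+\|e_i\|^2/(2t^2)$, which gives
\[
\E B_i\le4\,\E\,\e_i\ip{a_i,\nabla\Psi(U)}+2t^{-2}\E\|e_i\|^2 .
\]
Let $v_i=\ip{(I_d-\Sigma_S)^{-1}a_i,y}$, so that $\sum v_ia_i=y$ and
$\|v\|\le2\|y\|$. By the Cauchy--Schwarz inequality and $\lambda\le t$,
\[
\sum|v_i|\,\E B_i\le4\|v\|+2\kappa t^{-2}\Bigl(\sum v_i^2\E\|e_i\|^2\Bigr)^{1/2}.
\]
On the other hand,
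\[
\tfrac12\sum v_i\,\E\e_iB_i
=\E\Bigl\langle y+\sum v_ie_i,\nabla\Psi(U)\Bigr\rangle
-\E\Bigl\{\Psi(U)\sum v_i\e_i\Bigr\}.
\]
Subtract these identities for the two choices of $\Psi$, and use $0\le h\le1$ and
$\|\nabla h\|\le2/t$. This yields
\[
|\ip{y,\nabla\phi(x)}|\le C\|y\|+\frac2t\Bigl(\E\Bigl\|\sum v_ie_i\Bigr\|^2\Bigr)^{1/2}
+\frac{2\kappa}{t^2}\Bigl(\sum v_i^2\E\|e_i\|^2\Bigr)^{1/2}.
\]
The two expressions under the square roots are quadratic forms in $y$ that do not
depend on $x$. Their traces are at most $4\kappa^2$, by \eqref{eq:frame}, and
$4\lambda^2\kappa^2$. Since $\lambda\kappa\le t$, this proves \eqref{eq:lip}.

\emph{Step 4: conclusion.} Apply Lemma \ref{lem:W1} to the frame
$(\Sigma_S^{-1/2}a_i)_{i\in S}$ and the function $\phi(\Sigma_S^{1/2}\,\cdot)$. By
\eqref{eq:S} and \eqref{eq:lip}, we may take $C\lambda/\sqrt p$, $Cb/\sqrt p$,
$C\sqrt p$ and $C\sqrt p\,\kappa/t$ for its parameters $\lambda$, $b$, $K$ and
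$\|M\|_\HS$. Hence
\[
|\E\phi(W_S)-\E\phi(Z_S)|\le C\bigl(d^{1/4}\sqrt{b\lambda}+\lambda\kappa/t\bigr)\le C\eta .
\]
Together with \eqref{eq:TV}, this gives $|\E h(Y_0+W_S)-\E h(Z)|\le C\eta$. By
\eqref{eq:cheb}, for every nonempty closed convex $K$,
\[
\P(W+D\in K)\le\P(Z\in K^{3t})+C\eta,\qquad
\P(W+D\in K^{3t})\ge\P(Z\in K)-C\eta .
\]
Given a nonempty $A\in\mathcal A$, use the first inequality with $K=\bar A$. Use
the second with $K$ the set of centers of the balls of radius $4t$ contained in
$\bar A$, for which $K^{3t}\subset A$. If this set is empty, $\P(Z\in A)\le C\eta$
by \eqref{eq:Ball}. Since $d^{1/4}t=\eta$, \eqref{eq:Ball} completes the proof.
\end{proof}

\section{Proofs of other results}\label{sec:other}

\subsection{Proof of Proposition \ref{pro:sharp}}

Build each coordinate of $W$ from $m$ independent $N(0,1/m)$ summands along that
axis. Then $W\sim N(0,I_d)$, and $\ell\to0$ as $m\to\infty$. In each example we let
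$m\to\infty$ first.

For $K_1$, take $D=\Delta=0$ and replace the first coordinate by a normalized sum
of $2k$ signs. Then $\gamma\to(2k)^{-1/2}$, while $W$ lies in the hyperplane
$\{x_1=0\}$ with probability at least $c_0k^{-1/2}$.

For $K_2$, Nazarov \cite{Naz03} showed that there is a closed convex set $A$ with
$\P(Z\in A^t\setminus A)\ge c_0d^{1/4}t$ for all small $t$. Let $T$ be the
projection of $W$ onto $A$ if $W\in A^t$, and $T=W$ otherwise. With
$\Delta\equiv t$ the last term of \eqref{eq:thm1} vanishes, and
$d_c(T,Z)\ge c_0d^{1/4}t$.

For $K_3$, let $T$ be obtained by setting the first coordinate $W_1$ of $W$ to zero
when $|W_1|\le t\le1$. Take $\Delta=t\one(|W_1|\le t)$. Then $d_c(T,Z)\ge t/3$ and
$\E\Delta\le t^2$. Only summands along the first axis affect $\Delta$, and for them
$\P(\Delta\ne\Delta^{(i)}\mid\xi_i,\xi_i')\le C\|\xi_i-\xi_i'\|$. So the last sum in
\eqref{eq:thm1} is at most $Ct$. Let $t\to0$. \qed

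\subsection{Proofs of Corollary \ref{cor:iid} and Theorems \ref{thm:U} and \ref{thm:delta}}

Summing \eqref{eq:L} over an orthonormal basis gives $d^2\le\E\|Y_1\|^4\le Ld^2$.
So $L\ge1$ and $\ell\le d\sqrt{L/n}$. For unit $u$,
\[
\E\{\|Y_1-Y_1'\|^2\ip{Y_1-Y_1',u}^2\}\le8(Ld+d)\le16Ld .
\]
Hence $\lambda\le2\sqrt{Ld/n}$ by Markov's inequality, and Theorem \ref{thm:2}
gives Corollary \ref{cor:iid}.

In Theorem \ref{thm:U}, Hoeffding's decomposition gives $\xi_i=g(X_i)/\sqrt n$ and
\[
D=\frac1{\sqrt n\,(n-1)}\sum_{i<j}\{H(X_i,X_j)-g(X_i)-g(X_j)\}.
\]
The summands are orthogonal, so $\E\|D\|^2=\sigma^2/(2n-2)$ and
$\kappa^2=2\sigma^2/(n-1)$. Apply Corollary \ref{cor:iid}.

In Theorem \ref{thm:delta} we may assume $L\le n$. Here
$D=\sqrt n\,(F(\bar Y)-F(0)-\bar Y)$, so
$\E\|D\|\le\frac12K\sqrt n\,\E\|\bar Y\|^2=Kd/(2\sqrt n)$. Also
\[
\|D-D^{(i)}\|\le Kn^{-1/2}\max(\|\bar Y\|,\|\bar Y^{(i)}\|)\,\|Y_i-Y_i'\| .
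\]
Therefore
\[
\kappa^2\le2K^2\,\E\{\|\bar Y\|^2\|Y_1-Y_1'\|^2\}
\le2K^2\Bigl(\frac{2d^2}n+\frac{2Ld^2}{n^2}\Bigr)\le\frac{8K^2d^2}n,
\]
and Corollary \ref{cor:iid} applies again. \qed

\appendix
\section{Proofs of the lemmas in Subsection \ref{sub:C}}

\subsection{Proof of Lemma \ref{lem:TV}}

We use an obstacle decomposition. Ouyang, Spector and Stockdale \cite{OSS} used
this device to obtain a dimension-free weak-type bound for the Riesz transform;
see \cite{CCLZ,GM} for the Gaussian setting. We prove the matrix-valued version
that we need. In this proof $|\cdot|$ is the Hilbert--Schmidt norm, and function
spaces refer to $\mu$.

Let $q$ be the density of $Y$ and $\theta=\int(1-q)_+\,d\mu=d_{TV}(Y,Z)$. We may
assume $\theta>\eta$. Put $N_1(y)=q(y)\E(H\mid Y=y)$ and
\[
N'=N_1\one(q\le2),\qquad N=N_0+N_1\one(q>2).
\]
Then $\|N'\|_{L^2}\le\sqrt2\,\eta$, and $N\in L^2$ because $q$ is bounded. Since
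$\P(q(Y)>2)\le2\int(q-1)_+\,d\mu=2\theta$, the Cauchy--Schwarz inequality gives
\[
\|N\|_{L^1}\le\eta^2+\eta\sqrt{2\theta}\le3\eta\sqrt\theta .
\]

Let the matrix field $U\in W^{1,2}$ minimize the coercive convex functional
\[
\int\bigl(\tfrac12|\nabla U|^2+|U|^2+\sqrt\theta\,|U|-\ip{N,U}\bigr)\,d\mu ,
\]
and let $\Omega=\{U\ne0\}$. The optimality condition is
\[
N=(2-\LL)U+G,\qquad |G|\le\sqrt\theta,\qquad G=\sqrt\theta\,U/|U|\ \text{ on }\Omega .
\]
As $N-G\in L^2$, the entries of $U$ lie in the domain $W^{2,2}$ of $\LL$. Weak
derivatives vanish almost everywhere on level sets, so $\nabla U$ and $\nabla^2U$
vanish a.e.\ on $\Omega^c$. In particular $G=N$ there.

Test the optimality condition against $U/(|U|^2+\iota)^{1/2}$. This is the
gradient of a convex function evaluated at $U$, so the term $(2-\LL)U$ contributes
a nonnegative amount. Letting $\iota\downarrow0$ gives
$\sqrt\theta\,\mu(\Omega)\le\int_\Omega|N|\,d\mu$. Hence
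$\|G\|_{L^1}\le\|N\|_{L^1}$, and
\[
\mu(\Omega)\le3\eta,\qquad \|G\|_{L^2}^2\le\sqrt\theta\,\|G\|_{L^1}\le3\eta\theta .
\]

Let $E=\{q<1\}\setminus\Omega$, and let $f\in W^{2,2}$ solve
$-\LL f=\one_E-\mu(E)$. Mehler's formula gives $\|\nabla f\|_\infty\le\pi/2$, and
Bochner's identity gives $\|\nabla^2f\|_{L^2}\le\|\LL f\|_{L^2}\le1$. Polynomials
are dense in $W^{2,2}$ and $q$ is bounded, so \eqref{eq:stein} holds for this $f$.

Put $\Theta=\sum_{j,k}(x_j-\partial_{x_j})(x_k-\partial_{x_k})U_{jk}$. The map
$U\mapsto\Theta$ is adjoint to $\nabla^2$, is bounded from $W^{2,2}$ to $L^2$, and
sends the $m$th Hermite chaos into the $(m+2)$th. So $\Theta$ has mean zero, and
\[
\int\ip{(2-\LL)U,\nabla^2f}\,d\mu=\int\Theta\,(-\LL f)\,d\mu=\int_E\Theta\,d\mu=0,
\]
because $\Theta=0$ a.e.\ on $\Omega^c$. Finally $\E\LL f(Y)=\int_E(1-q)\,d\mu$, so
\[
\theta\le\mu(\Omega)+\E\LL f(Y)
\le3\eta+\frac\pi2\eta+\|N'+G\|_{L^2}\le C\eta+\sqrt{3\eta\theta}.
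\]
This forces $\theta\le C\eta$. \qed

\subsection{Proof of Lemma \ref{lem:W1}}

We estimate the velocity of the Gaussian interpolation, in the spirit of
\cite{LNP15,Bon20}. Let $W=\sum\e_ia_i$ and let $Z$ be independent of the signs.
For $0<s<1$ put $c=\sqrt{1-s^2}$, $Y_s=cW+sZ$ and $\zeta_i=\ip{a_i,Z}$. Since
$Z=\sum\zeta_ia_i$,
\begin{equation}\label{eq:der}
\frac d{ds}\E\phi(Y_s)=\sum_i\E\{\ip{a_i,\nabla\phi(Y_s)}(\zeta_i-s\e_i/c)\}.
\end{equation}
Let $k_i=c\|a_i\|/s$ and $m_i=k_i^2\e_i+c\zeta_i/s$. Then $m_i$ is a function of
$Y_s$ and $(\e_j)_{j\ne i}$. By Bayes' formula, the conditional mean of $\e_i$ given
these variables is $\tanh m_i$. Also
$\zeta_i-s\e_i/c=(s/c)\{m_i-(1+k_i^2)\e_i\}$. So the right side of \eqref{eq:der}
equals $\E\ip{V_s,\nabla\phi(Y_s)}$, where $V_s=\sum\omega_ia_i$ and
\[
\omega_i=\begin{cases}(s/c)\{m_i-(1+k_i^2)\tanh m_i\},&k_i\le1,\\
\zeta_i-s\e_i/c,&k_i>1.\end{cases}
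\]
Each $\omega_i$ is an odd function of the pair $(\e_i,\zeta_i)$, so
$\E(\omega_i\mid\e)=\bar\omega_i\e_i$ for a constant $\bar\omega_i$. Write
$\omega_i'=\partial\omega_i/\partial\zeta_i$. If $k_i\le1$, then
\[
|\omega_i|\le(s/c)(|m_i|^3+k_i^2|m_i|),\qquad |\omega_i'|\le m_i^2+k_i^2,\qquad
\|m_i\|_6\le Ck_i,
\]
and $sk_i/c=\|a_i\|\le1$. If $k_i>1$, then $|\bar\omega_i|=s/c\le1$ and
$\omega_i'=1$. In both cases
\[
\bar\omega_i^2+\E\omega_i'^2\le C\min(1,\|a_i\|^4/s^4).
\]
Fix $u\in\R^d$. The Gaussian Poincar\'e inequality, applied given the signs, and
\eqref{eq:frame} show that
\[
\E\ip{u,V_s}^2\le\sum_i\ip{u,a_i}^2(\bar\omega_i^2+\E\omega_i'^2).
\]
Summing over the rows $u$ of $I_d$, and then of $M$, we obtain
\[
\|V_s\|_2\le C\min(\sqrt d,\,b\lambda/s^2),\qquad
\|MV_s\|_2\le C\|M\|_\HS\min(1,\lambda^2/s^2).
\]
The integrals of the two minima over $s>0$ are $2d^{1/4}\sqrt{b\lambda}$ and
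$2\lambda$. Integrating \eqref{eq:der} over $0<s<1$ completes the proof. \qed

\end{document}
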